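\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Integral group rings and twisted group rings]{The integral group ring does not determine the twisted group rings of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral group ring of a finite group $G$ determines the group ring $RG$ and the cohomology group $H^2(G,R^*)$ for every commutative ring $R$. We show that it does not determine the twisted group rings of $G$, nor the sets of degrees of the irreducible projective representations attached to the cohomology classes of $G$.

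For every prime $p$ we construct two solvable groups with isomorphic integral group rings whose twisted group rings over an integral domain $R$ can be matched if and only if $R$ contains no primitive $p$-th root of unity. This answers in the negative the question of Margolis and Schnabel whether $\Z$ is the most discriminating coefficient ring for the twisted group ring isomorphism problem.
\end{abstract}

\maketitle

\section{Introduction}

The twisted group ring isomorphism problem was introduced by L.~Margolis and O.~Schnabel in \cite{MS1}. It asks how much of a finite group can be recovered from its projective representations.

Let $G$ be a finite group, $R$ a commutative ring and $\alpha\in Z^2(G,R^*)$, where $G$ acts trivially on the unit group $R^*$. The twisted group ring $R^\alpha G$ is the $R$-algebra with basis $\{u_g\}_{g\in G}$ and products $u_gu_h=\alpha(g,h)u_{gh}$.

\begin{definition}[\cite{MS1}]
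Finite groups $G$ and $H$ satisfy $G\sim_R H$ if some group isomorphism $\psi\colon H^2(G,R^*)\to H^2(H,R^*)$ has the property that the rings $R^\alpha G$ and $R^{\psi(\alpha)}H$ are isomorphic for all $[\alpha]\in H^2(G,R^*)$.
\end{definition}

For ordinary group rings one coefficient ring dominates all others, because an isomorphism $\Z G\cong\Z H$ can be tensored with any $R$. Such an isomorphism also gives $H^2(G,R^*)\cong H^2(H,R^*)$. So both obvious necessary conditions for $G\sim_RH$ are consequences of $\Z G\cong \Z H$, and one is led to the following problem.

\begin{problem}\label{prob}
Let $G$ and $H$ be finite groups and $R$ a commutative ring.
\begin{enumerate}
\item Does $\Z G\cong\Z H$ imply $G\sim_RH$?
\item Does $G\sim_\Z H$ imply $G\sim_RH$?
\end{enumerate}
\end{problem}

The second question is left open in \cite[Section 3]{MS2}. The first is raised in the last remark of that paper for Hertweck's counterexample to the integral isomorphism problem \cite{Hertweck}.

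The closest earlier results concern the groups of Dade \cite{Dade}, which have isomorphic group algebras over all fields. Those of even order are separated by twisted group algebras over suitable finite fields \cite[Theorem 1]{MS2}, and all of them are separated over $\Q$ \cite[Theorem 3]{MS3}. Dade's groups are metabelian, however, so their integral group rings already differ \cite{Whitcomb}. It is also known that $\Q$ does not dominate the other fields in the semisimple case \cite[Theorem 2]{MS3}. The examples for this are $p$-groups, which are again determined by their integral group rings \cite{RS}. Further work on the twisted problem can be found in \cite{KKS,HKS,HS}.

We answer both parts of Problem~\ref{prob} in the negative. For the groups we construct we can decide the relation $\sim_R$ over every integral domain.

\begin{ThmOne}
For every prime $p$ there are finite solvable groups $G$ and $H$ with the following properties.
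\begin{enumerate}
\item $\Z G\cong\Z H$.
\item $G\sim_RH$ for every commutative ring $R$ which has no unit of order $p$.
\item If $R$ is an integral domain containing a primitive $p$-th root of unity, then some twisted group ring of $G$ over $R$ is not isomorphic to any twisted group ring of $H$ over $R$.
\end{enumerate}
In particular, for an integral domain $R$ one has $G\sim_RH$ if and only if $R$ contains no primitive $p$-th root of unity.
\end{ThmOne}

The invariant behind (3) is a coarse one. We find a class $[\alpha]$ on $G$ such that the set of degrees of the irreducible $\alpha$-representations, taken without multiplicities, occurs for no class on $H$. Varying the prime $p$ gives our second result.

\begin{ThmTwo}
\leavevmode
\begin{enumerate}
\item There are finite groups $G$ and $H$ with $\Z G\cong\Z H$ such that $G\not\sim_RH$ for every integral domain $R$ of characteristic different from $2$.
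\item Let $R_1,\dots,R_n$ be integral domains, each containing only finitely many roots of unity. There are finite groups $G$ and $H$ with $G\sim_{R_j}H$ for all $j$ and $G\not\sim_\C H$. In particular, $\sim_\Z$ is not a refinement of $\sim_\C$.
\item There are arbitrarily large families of finite groups with isomorphic integral group rings which lie in pairwise different $\sim_\C$-classes.
\end{enumerate}
\end{ThmTwo}

Our groups have the form $(L_1\times L_2)\rtimes K$ for a $p$-group $K$. They differ in that the action on $L_2$ is twisted by a class-preserving automorphism $\sigma$ of $K$. Twisting a pullback by such an automorphism, and assembling an isomorphism of group rings from local pieces, are ideas of Roggenkamp, Scott and Kimmerle \cite{Scott,KR}. Related methods underlie \cite{RZ} and \cite{Hertweck}. Constructing class-preserving automorphisms from cocycles which split on cyclic subgroups goes back to Sah \cite{Sah}, and our use of almost conjugate subgroups is in the spirit of Gassmann and Sunada \cite{Sunada}. We add two ingredients. The first is a triple of subgroups of $K$ on which second cohomology behaves differently once one of them is moved by $\sigma$. The second is a way to record this behaviour in projective character degrees. Hertweck's example is not used, and no computer calculations are involved.

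Section~\ref{sec:pre} collects the background we need. In Section~\ref{sec:glue} we prove a criterion for two groups to have isomorphic integral group rings. Section~\ref{sec:K} contains the construction of $K$ and $\sigma$. In Section~\ref{sec:ex} we define $G$ and $H$ and prove Theorems 1 and 2.

\section{Preliminaries}\label{sec:pre}

We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The commutator subgroup and the center of a group $X$ are $X'$ and $Z(X)$, and $\Z_\ell$ is the ring of $\ell$-adic integers. A cocycle and its restrictions and inflations are denoted by the same letter. A cocycle is \emph{trivial on} a subgroup if its restriction to that subgroup is a coboundary. This depends only on the conjugacy class of the subgroup.

\subsection{The second cohomology group}
For a finite group $X$ the universal coefficient theorem gives a natural exact sequence
\begin{equation}\label{eq:UCT}
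1\to\Ext(X/X',R^*)\to H^2(X,R^*)\to\Hom(H_2(X,\Z),R^*)\to1 .
\end{equation}
The classes coming from the left-hand term are inflated from $X/X'$.

Let $F$ be an algebraically closed field and $\beta\in Z^2(X,F^*)$. The nonzero scalar multiples of the $u_g$ form a central extension $\widetilde X$ of $X$ by $F^*$, and $\beta$ is trivial on a subgroup $S$ exactly when this extension splits over $S$. For abelian $S$ this happens if and only if the preimage of $S$ in $\widetilde X$ is abelian.

\subsection{Degrees of projective representations}
Let $R$ be an integral domain with field of fractions $F_0$, and let $F$ be an algebraic closure of $F_0$. For $\beta\in Z^2(X,R^*)$ let $\cd(X,\beta)$ be the set of dimensions of the simple $F^\beta X$-modules. Thus $1\in\cd(X,\beta)$ if and only if $\beta$ is a coboundary over $F$.

\begin{lemma}\label{lem:cd}
If $R^\alpha X\cong R^\beta Y$ as rings, then $\cd(X,\alpha)=\cd(Y,\beta)$.
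\end{lemma}

\begin{proof}
The ring $F_0^\alpha X$ is the localization of $R^\alpha X$ at its central non-zero-divisors. The elements of $\cd(X,\alpha)$ are the numbers $\sqrt{\dim_{Z(B)}B}$, where $B$ runs over the simple quotient rings of $F_0^\alpha X$. Both descriptions refer only to the ring structure.
\end{proof}

\begin{lemma}\label{lem:clifford}
Let $X=L\rtimes K$ with $|L|$ and $|K|$ coprime, let $F$ be algebraically closed of characteristic not dividing $|X|$, and let $\beta\in Z^2(K,F^*)$. Then $\cd(X,\beta)$ consists of the numbers
\[
|K:K_\theta|\cdot\dim\theta\cdot e,
\]
where $\theta$ is a simple $FL$-module, $K_\theta$ is the stabilizer of its isomorphism class and $e\in\cd(K_\theta,\beta)$.
\end{lemma}

\begin{proof}
The obstruction to extending $\theta$ to $L\rtimes K_\theta$ is annihilated by $\dim\theta$ and by $|K_\theta|$, so it vanishes. By Clifford theory the simple $F^\beta X$-modules lying over $\theta$ are obtained by tensoring such an extension with a simple $F^\beta K_\theta$-module and inducing; see \cite{Karpilovsky}.
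\end{proof}

\subsection{Strong approximation}
An element of $\Q X$ has \emph{reduced norm one} if it has determinant $1$ in every irreducible complex representation of $X$. The group $X$ satisfies the \emph{Eichler condition} if no simple component of $\Q X$ is a totally definite quaternion algebra. In that case the strong approximation theorem \cite[Theorem 7.12]{PR} says that the elements of reduced norm one in $\Q X$ are dense in the corresponding group over the finite adeles. We use this in the following form.

\begin{theorem}\label{th:SA}
Let $X$ satisfy the Eichler condition, let $U\in\Q X$ have reduced norm one and let $\pi$ be a finite set of primes. Then there is a unit $v\in\Q X$ with $v\in(\Z_\ell X)^*$ for all primes $\ell\notin\pi$ and $vU^{-1}\in(\Z_\ell X)^*$ for all $\ell\in\pi$.
\end{theorem}

\section{Isomorphisms of integral group rings}\label{sec:glue}

Let $K$ be a finite group acting on finite groups $L_1$ and $L_2$ of coprime orders, and let $\sigma$ be an automorphism of $K$. Put $L=L_1\times L_2$ and
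\begin{equation}\label{eq:GH}
G=L\rtimes K,\qquad H=L\rtimes_\sigma K .
\end{equation}
In $G$ the actions are the given ones. In $H$ an element $k\in K$ acts on $L_1$ as $k$ and on $L_2$ as $\sigma^{-1}(k)$. Both groups map onto $K/K'$, so their group rings are graded by $K/K'$. Let $e_i=|L_i|^{-1}\sum_{l\in L_i}l$.

\begin{theorem}\label{th:glue}
Let $K_1$ and $K_2$ be subgroups of $K$ containing $K'$ with $K=K_1K_2$, and put $K_0=K_1\cap K_2$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a unit $u\in\Q K'$, of reduced norm one in $\Q K'$, with $\sigma(k)=uku^{-1}$ for all $k\in K$.
\item $\sigma$ is the identity on $K_0$, and $k^{-1}\sigma(k)\in K''$ for all $k\in K$.
\item For $i=1,2$ and $k\in K_i$ the element $k^{-1}\sigma(k)$ acts trivially on $L_{3-i}$.
\item For $i=1,2$ the stabilizer in $K$ of each primitive central idempotent of $\Q L_i$ other than $e_i$ lies in $K_i$.
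\item $L\rtimes K'$ satisfies the Eichler condition.
\end{enumerate}
Then there is a ring isomorphism $\Z G\to\Z H$ which preserves the grading by $K/K'$.
\end{theorem}

\begin{proof}
We construct two isomorphisms which are integral at complementary sets of primes. We then compare them and glue them.

\smallskip\noindent\emph{Step 1: two isomorphisms.}
Put $R_i=\Z[1/|L_i|]$. In each $K$-orbit of primitive central idempotents of $\Q L_i$ other than $\{e_i\}$ choose one $K_i$-orbit, and let $f_i\in R_iL_i$ be the sum of all the chosen idempotents. Then $f_i$ is fixed by $K_i$. By (d) its conjugates under a transversal $T_i$ of $K_i$ in $K$ are orthogonal, with sum $1-e_i$. By (b) it does not matter whether these conjugates are formed in $G$ or in $H$. So for $X\in\{G,H\}$ we have
\[
R_iX=e_iR_iX\ \oplus\bigoplus_{s,t\in T_i}s\,f_iR_i[LK_i]\,t^{-1}.
\]
The first summand is the group ring of $X/L_i$. The second is a full matrix ring over $f_iR_i[LK_i]$, with matrix units $sf_it^{-1}$.

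Consider the bijections $\iota,\tau\colon G\to H$ given by $\iota(lk)=lk$ and $\tau(lk)=l\sigma(k)$. The map $\iota$ induces a group isomorphism $G/L_2\to H/L_2$, and $\tau$ induces one $G/L_1\to H/L_1$. By (c), $\iota$ restricts to a group isomorphism between the subgroups $LK_1$ of $G$ and $H$, and $\tau$ restricts to one between the subgroups $LK_2$. Hence we obtain ring isomorphisms $\Phi_i\colon R_iG\to R_iH$ from
\begin{align*}
\Phi_1(e_1g)&=e_1\tau(g), & \Phi_1(sf_1ht^{-1})&=sf_1\iota(h)t^{-1} &&(h\in LK_1),\\
\Phi_2(e_2g)&=e_2\iota(g), & \Phi_2(sf_2ht^{-1})&=\sigma(s)f_2\tau(h)\sigma(t)^{-1} &&(h\in LK_2),
\end{align*}
where $g\in G$ and $s,t\in T_i$. The formulas then hold for all $s,t\in K$. Both maps are graded and fix $e_1$ and $e_2$. We extend them to $\Q G$.

\smallskip\noindent\emph{Step 2: comparison.}
The formulas show that $\Phi_1=\Phi_2$ on $e_1(1-e_2)\Q G$ and on $(1-e_1)e_2\Q G$. On $e_1e_2\Q G\cong\Q K$ the map $\Phi_2$ is the identity and $\Phi_1$ is conjugation by $u$.

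Put $f=f_1f_2$ and let $T$ be a transversal of $K_0$ in $K$. Since $K/K_0\cong K/K_1\times K/K_2$, the idempotents $tft^{-1}$ with $t\in T$ are orthogonal, with sum $(1-e_1)(1-e_2)$. The remaining summand of $\Q G$ is therefore spanned by the elements $sfht^{-1}$ with $s,t\in T$ and $h\in LK_0$. As $\sigma$ is the identity on $K_0$,
\[
\Phi_1(sfht^{-1})=sfht^{-1},\qquad \Phi_2(sfht^{-1})=\sigma(s)fh\sigma(t)^{-1}.
\]
It follows that $\Phi_2(r)=U\Phi_1(r)U^{-1}$ for all $r\in\Q G$, where
\[
U=e_1e_2u^{-1}+e_1(1-e_2)+(1-e_1)e_2+\sum_{t\in T}\bigl(\sigma(t)t^{-1}\bigr)\,tft^{-1}.
\]
This element lies in $\Q[LK']$, and all the idempotents in the formula are central in $\Q[LK']$. In an irreducible complex representation of $LK'$ it therefore acts as the identity, or as an element of $K''$, or as $u^{-1}$. In the last case the representation factors through $K'$. So $U$ has reduced norm one in $\Q[LK']$.

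\smallskip\noindent\emph{Step 3: gluing.}
Apply Theorem~\ref{th:SA} to $LK'$, to $U$ and to the set $\pi$ of prime divisors of $|L_1|$. With the resulting unit $v\in\Q[LK']$ put
\[
\Psi(r)=v\Phi_1(r)v^{-1}=(vU^{-1})\Phi_2(r)(vU^{-1})^{-1}.
\]
The first expression shows that $\Psi(\Z_\ell G)=\Z_\ell H$ for $\ell\notin\pi$. The second shows the same for $\ell\in\pi$, because such a prime does not divide $|L_2|$. Hence $\Psi(\Z G)=\Z H$. Finally $\Psi$ is graded, since $v$ is homogeneous of trivial degree.
\end{proof}

\section{The $p$-group}\label{sec:K}

From now on $p$ is a fixed prime. We construct a $p$-group $K$, an automorphism $\sigma$ and three subgroups $S_1,S_2,S_3$. The aim is Proposition~\ref{prop:key}, which shows that second cohomology distinguishes the triple $(S_1,S_2,S_3)$ from $(S_1,\sigma(S_2),S_3)$.

\subsection{A module and a cocycle}
Let $A=\langle a\rangle\times\langle b\rangle\times\langle c\rangle$, where $a$ and $b$ have order $p^8$ and $c$ has order $p$. Put $\bar A=A/A^p$ and $\Lambda=\F_p\bar A$, and write
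\[
x=a-1,\qquad y=b-1,\qquad w=c-1
\]
in $\Lambda$. We regard $\Lambda$-modules as $A$-modules. Duals carry the action $(g\phi)(m)=\phi(g^{-1}m)$.

Let $N$ be the maximal ideal of $\Lambda/(x^2,y^2,w)$. It has a basis $z_1,z_2,z_0$ consisting of the images of $x,y,xy$. Its submodules
\[
N_1=\langle z_2,z_0\rangle,\qquad N_2=\langle z_1,z_0\rangle
\]
satisfy $yN_1=0$ and $xN_2=0$. Also $wN=xyN=0$. For $g\in A$ let $\delta(g)\in N$ be the image of $g-1$. Then $\delta(gh)=\delta(g)+g\delta(h)$, and $\delta$ factors through $\bar A$.

We enlarge $N$ so that $\delta$ becomes a coboundary on every cyclic subgroup. Let $M$ be the quotient of
\[
N\oplus\bigoplus_{g\in\bar A\setminus\langle c\rangle}\Lambda m_g,
\]
with free generators $m_g$, by the relations $(g-1)m_g=\delta(g)$. An element of $\Lambda$ which annihilates $g-1$ also annihilates $\delta(g)$. Therefore $N$ embeds in $M$. Moreover
\[
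M/N\cong\bigoplus_g\Lambda/(g-1)\Lambda
\]
is a free $\F_p\langle c\rangle$-module. As $\delta$ vanishes on $\langle c\rangle A^p$, we have
\begin{equation}\label{eq:local}
\delta(g)\in(g-1)M\quad\text{for all }g\in A .
\end{equation}

\begin{lemma}\label{lem:munu}
There are $\mu,\nu\in M^*$ with $\mu(z_0)=1$, $\nu(N)=0$ and $xy\mu=w\nu$.
\end{lemma}

\begin{proof}
Let $\hat c=1+c+\dots+c^{p-1}=w^{p-1}$. On a free $\F_p\langle c\rangle$-module the kernel of $\hat c$ is the image of $w$.

We claim that $\hat cM\cap N=0$. Let $m=n+\sum_gr_gm_g$ with $n\in N$ and $r_g\in\Lambda$, and suppose that $\hat cm\in N$. Then $r_g\in(g-1)\Lambda+w\Lambda$ for each $g$. So $m\in N+wM$, which gives $\hat cm=0$.

We can therefore choose $\mu$ with $\mu(z_0)=1$ and $\mu(\hat cM)=0$, that is, $\hat c\mu=0$. Since $xyN=0$, the functional $xy\mu$ lies in the free $\F_p\langle c\rangle$-module $(M/N)^*$. It is annihilated by $\hat c$, so it equals $w\nu$ for some $\nu\in(M/N)^*$.
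\end{proof}

\subsection{The group $K$ and its automorphism}
Let $D$ be the group of upper unitriangular $4\times4$ matrices over $\F_p$, acting on $\F_p^4$ with standard basis $\varepsilon_1,\dots,\varepsilon_4$. Then $W=M\otimes\F_p^4$ is a module for $A\times D$. We identify $M$ with the submodule $M\otimes\varepsilon_1$, on which $D$ acts trivially. Define
\[
V=W\oplus W^*,\qquad K=V\rtimes(A\times D),
\]
and
\[
K_1=V\langle a,b^p,c\rangle D,\qquad K_2=V\langle a^p,b,c\rangle D.
\]
These are two different subgroups of index $p$. Since $\delta$ is a cocycle with values fixed by $D$, the rule
\[
\sigma(vgd)=v\,\delta(g)\,gd\qquad(v\in V,\ g\in A,\ d\in D)
\]
defines an automorphism of $K$. The factor $D$ serves only to place $M$ deep inside $K$, as in the next lemma.

\begin{lemma}\label{lem:sigma}
Conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{th:glue} hold. For $k\in K_i$ one has $k^{-1}\sigma(k)\in N_{3-i}$. The group $K'$ is generated by elements of order $p$.
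\end{lemma}

\begin{proof}
We have $K'=[V,A\times D]\rtimes D'$, and both factors are elementary abelian. The group $K'$ contains $M\otimes\varepsilon_3$ and the transvection sending $\varepsilon_3$ to $\varepsilon_3+\varepsilon_1$. Hence $M\le K''$. Also $M$ is central in $K'$.

For $k=vgd$ we have $k^{-1}\sigma(k)=g^{-1}\delta(g)\in N$, computed in the module $N$. This element lies in $N_2$ if $k\in K_1$ and in $N_1$ if $k\in K_2$, and it vanishes if $k\in K_1\cap K_2$. It remains to prove (a).

Let $\widehat M$ be the group of complex characters of $M$, and write $\chi^g(m)=\chi(gm)$. The Galois group of the $p$-th cyclotomic field acts on $\widehat M$ and commutes with $A$. It has order prime to $p$ and acts freely on the nontrivial characters, so it also acts freely on their $A$-orbits. Choose a Galois-stable set of representatives $\chi$ of the $A$-orbits on $\widehat M$, and define an element $u$ of the group algebra $\C M$ by
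\[
\chi^g(u)=\chi(\delta(g))^{-1}\qquad(g\in A).
\]
This is well defined. Indeed, if $\chi^h=\chi$, then $\chi(\delta(h))=1$ by \eqref{eq:local}, and hence $\chi(\delta(hg))=\chi(\delta(g))$. The definition is Galois-equivariant, so $u\in\Q M$. Clearly $u^p=1$ and $u$ has augmentation $1$. For $h\in A$,
\[
\chi^g(uhu^{-1}h^{-1})=\chi^g(u)\,\chi^{gh}(u)^{-1}=\chi\bigl(\delta(gh)-\delta(g)\bigr)=\chi^g(\delta(h)).
\]
Thus $uhu^{-1}=\sigma(h)$. As $u$ commutes with $V$ and $D$, it induces $\sigma$ on $K$.

In a linear representation of $K'$ the element $u$ acts as $1$, because $M\le K''$. In any other irreducible representation of $K'$ it acts as a scalar $p$-th root of unity, and the degree is divisible by $p$. So $u$ has reduced norm one in $\Q K'$.
\end{proof}

\subsection{Three subgroups}
Extend $\mu$ and $\nu$ from Lemma~\ref{lem:munu} to $W$ by zero on $M\otimes\varepsilon_j$ for $j\ge2$. The relation $xy\mu=w\nu$ is preserved. For $Y\subseteq W$ let $Y^\perp$ be its annihilator in $W^*$, and put
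\[
\lambda_1=y\mu,\qquad\lambda_2=x\mu .
\]
Recall that $b$, $a$ and $c$ act trivially on $N_1$, $N_2$ and $N$ respectively. Hence
\begin{equation}\label{eq:perp}
\lambda_1\in N_1^\perp,\qquad\lambda_2\in N_2^\perp,\qquad \nu,\ (c^{-1}-1)\mu\in N^\perp=N_1^\perp\cap N_2^\perp .
\end{equation}
Moreover
\begin{equation}\label{eq:rel}
x\lambda_1=w\nu=y\lambda_2,\qquad\lambda_2(z_2)=\mu\bigl((a^{-1}-1)z_2\bigr)=-1 .
\end{equation}
The elements $s_1=b^{p^3}$ and $s_2=a^{p^3}$ are central in $K$ and have order $p^5$. Define
\begin{align*}
S_1&=(N_1\oplus N_1^\perp)\rtimes\langle a,c\rangle,\\
S_2&=(N_2\oplus N_2^\perp)\rtimes\langle b,c\rangle,\\
S_3&=(N_1\oplus\langle\lambda_2\rangle)\times\langle s_2\rangle .
\end{align*}

\begin{proposition}\label{prop:key}
Let $F$ be an algebraically closed field containing a primitive $p$-th root of unity $\omega$.
\begin{enumerate}
\item There is $\alpha\in Z^2(K,\langle\omega\rangle)$ which, over $F$, is trivial on $S_1$ and on $S_2$ but not on $S_3$.
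\item Every $\beta\in Z^2(K,F^*)$ which is trivial on $S_1$ and on $\sigma(S_2)$ is trivial on $S_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Define a bilinear form on $V$ by $B(m+\phi,m'+\phi')=\phi'(m)$, where $m,m'\in W$ and $\phi,\phi'\in W^*$. It is invariant under $A\times D$. Hence
\[
\alpha(vh,v'h')=\omega^{B(v,hv')}\qquad(v,v'\in V,\ h,h'\in A\times D)
\]
is a cocycle. It is identically $1$ on $S_1$ and on $S_2$. By \eqref{eq:rel} we have $\alpha(z_2,\lambda_2)=\omega^{-1}$, whereas $\alpha(\lambda_2,z_2)=1$. So $\alpha$ is not trivial on the abelian group $S_3$.

(2) Let $\widetilde K$ be the central extension defined by $\beta$. The group $K$ acts on $\widetilde K$ by conjugation. For $g,h\in K$ let $\{g,h\}\in\widetilde K$ be the commutator of lifts of $g$ and $h$, which does not depend on the lifts. On $V\times V$ this is a $K$-invariant bimultiplicative pairing with values in $F^*$. If $\beta$ is trivial on a subgroup $S$ and $[g,h]=[g',h']$ for elements of $S$, then $\{g,h\}=\{g',h'\}$.

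By \eqref{eq:perp} the subgroup $S_1$ contains $a,c,\lambda_1,\nu$, and $\sigma(S_2)$ contains $z_2b,c,\lambda_2,\nu$. By \eqref{eq:rel} we have $[a,\lambda_1]=[c,\nu]=[z_2b,\lambda_2]$ in $K$. Therefore
\begin{equation}\label{eq:first}
\{a,\lambda_1\}=\{c,\nu\}=\{z_2b,\lambda_2\}=\{z_2,\lambda_2\}\{b,\lambda_2\},
\end{equation}
where the last equality uses that $b$ fixes $z_2$.

Next we show that $\{\lambda_1,\lambda_2\}=1$. By the invariance of the pairing,
\[
\{y\mu,x\mu\}=\{(a^{-1}-1)y\mu,\ \mu\}=\{-a^{-1}w\nu,\ \mu\}=\{-a^{-1}\nu,\ (c^{-1}-1)\mu\}.
\]
Both entries on the right lie in $N^\perp\le S_1$ by \eqref{eq:perp}, so this value is $1$.

Let $t$ be a lift of $\mu$. Then $t_1={}^bt\,t^{-1}$ and $t_2={}^at\,t^{-1}$ are lifts of $\lambda_1$ and $\lambda_2$, and we have just seen that they commute. Hence
\[
\{a,\lambda_1\}={}^{ab}t\,({}^at)^{-1}t_1^{-1}={}^{ab}t\,t^{-1}t_2^{-1}t_1^{-1}={}^{ba}t\,t^{-1}t_1^{-1}t_2^{-1}=\{b,\lambda_2\}.
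\]
Comparing with \eqref{eq:first} gives $\{z_2,\lambda_2\}=1$.

The abelian group $S_3$ is generated by $z_0,z_2,s_2$ and $\lambda_2$. The first three lie in $S_1$, so their lifts commute with each other. The lifts of $z_0$ and $\lambda_2$ commute because both elements lie in $\sigma(S_2)$. Finally $a^p$ is central in $K$ and $\lambda_2$ has order $p$, so $\{s_2,\lambda_2\}=\{a^p,\lambda_2\}^{p^2}=1$. Thus the preimage of $S_3$ in $\widetilde K$ is abelian, and $\beta$ is trivial on $S_3$.
\end{proof}

\section{The examples}\label{sec:ex}

\subsection{The groups $G$ and $H$}
We now choose $L_1$ and $L_2$ so that the triviality of a cocycle on $S_j$ is detected by a single projective character degree.

By Dirichlet's theorem there are disjoint sets $\pi_1$ and $\pi_2$, each consisting of two primes $q\equiv1+p^3\pmod{p^4}$. Taking two primes in each set lets us avoid the characteristic of the coefficient ring later. For each such $q$ let $\zeta_q$ be a root of unity of order $p^5$ in an algebraic closure of $\F_q$, and put $n_q=|\F_q(\zeta_q)|$. Set
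\[
i(1)=i(3)=1,\quad i(2)=2,\qquad h_1=h_2=2,\quad h_3=3 .
\]

Let $j\in\{1,2,3\}$, $i=i(j)$ and $q\in\pi_i$. Let $E_{q,j}$ be the Heisenberg group over the field with $n_q^{h_j}$ elements. It consists of triples with the product
\[
(\xi,\eta,\rho)(\xi',\eta',\rho')=(\xi+\xi',\ \eta+\eta',\ \rho+\rho'+\xi\eta').
\]
Its nonlinear irreducible characters have degree $n_q^{h_j}$ and correspond bijectively to the nontrivial characters of its center. The subgroup $S_j\times\langle s_i\rangle$ of $K$ acts on $E_{q,j}$, with $S_j$ acting trivially and $s_i$ acting by
\[
(\xi,\eta,\rho)\mapsto(\zeta_q\xi,\ \zeta_q^{\,p}\eta,\ \zeta_q^{\,p+1}\rho).
\]
Let $L_{q,j}$ be the induced $K$-group, that is, the base group of the twisted wreath product. It is a direct product of copies of $E_{q,j}$, which we call \emph{coordinates}. The group $K$ permutes the coordinates transitively, and the stabilizer of the first one is $S_j\times\langle s_i\rangle$, acting as above. Put
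\[
L_1=\prod_{q\in\pi_1}(L_{q,1}\times L_{q,3}),\qquad L_2=\prod_{q\in\pi_2}L_{q,2},
\]
and define $G$ and $H$ by \eqref{eq:GH}. They are solvable, and they have odd order when $p$ is odd.

We record three properties of the action of $K$ on $L_i$.
\begin{enumerate}[label=(L\arabic*)]
\item The group $N_i\times\langle s_{3-i}\rangle$ acts trivially. Indeed, it is normal in $K$ and lies in each $S_j$ with $i(j)=i$.
\item The central element $s_i$ normalizes every coordinate, and $\langle s_i\rangle$ permutes its nonlinear irreducible characters freely.
\item If $E$ is a coordinate of $q$-power order, the eigenvalues of $s_i$ on the $\F_q$-spaces $Z(E)$ and $E/Z(E)$ have the form $\zeta_q^{\,e}$ with $e\equiv1$, $p$ or $p+1\pmod{p^3}$. They have order at least $p^4$, so none of them lies in $\F_q$.
\end{enumerate}

\begin{proposition}\label{prop:iso}
There is an isomorphism $\Z G\to\Z H$ which preserves the grading by $K/K'$.
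\end{proposition}

\begin{proof}
We verify the hypotheses of Theorem~\ref{th:glue}. Conditions (a), (b) and (c) follow from Lemma~\ref{lem:sigma} and (L1).

For (d), suppose that $k=vgd\notin K_i$ fixes a primitive central idempotent $e\ne e_i$ of $\Q L_i$. The exponent of $D$ divides $p^2$, so $k^{p^2}\in Vg^{p^2}$. As $g^{p^2}$ is central in $K$, we get $k^{p^3}=g^{p^3}$. This is the product of a generator of $\langle s_i\rangle$ and a power of $s_{3-i}$. By (L1) the element $s_i$ therefore fixes $e$. It follows that, for some coordinate $E$, it sends a nontrivial irreducible character $\theta$ of $E$ to a Galois conjugate. Then $s_i$ normalizes $\ker\theta$. If $\theta$ is linear this gives an invariant hyperplane of $E/Z(E)$, and otherwise it gives an invariant hyperplane of $Z(E)$. Both are excluded by (L3).

If (e) failed, $LK'$ would map onto a non-abelian finite subgroup of the multiplicative group of Hamilton's quaternions. Such a group has order divisible by $4$ and a unique involution. But $|L|$ is odd and $K'$ is a $p$-group generated by elements of order $p$. So the image has odd order if $p$ is odd, and its Sylow $2$-subgroups have order at most $2$ if $p=2$.
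\end{proof}

\subsection{The second cohomology groups of $G$ and $H$}

\begin{lemma}\label{lem:H2}
For every commutative ring $R$ and $X\in\{G,H\}$, the inflation map $H^2(K,R^*)\to H^2(X,R^*)$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $|L|$ and $|K|$ are coprime, $H_n(X,\Z)\cong H_n(K,\Z)\oplus H_n(L,\Z)_K$ for $n\ge1$. By \eqref{eq:UCT} it suffices to show that the coinvariants vanish for $n=1,2$.

Let $P$ be the Sylow $q$-subgroup of $L$, with $q\in\pi_i$. The groups $Y_1=P/Z(P)=P/P'$ and $Y_2=Z(P)$ are elementary abelian. We have $H_1(P,\Z)=Y_1$. By the Lyndon--Hochschild--Serre spectral sequence, $H_2(P,\Z)$ has an invariant filtration whose factors are subquotients of $\bigwedge^2Y_1$, $Y_1\otimes Y_2$ and $\bigwedge^2Y_2$. The element $s_i$ is fixed by $\sigma$, so it acts in the same way in $G$ and in $H$. By (L3) its eigenvalues on all these spaces are of the form $\zeta_q^{\,e}$, where $e$ is congruent modulo $p^3$ to an integer between $1$ and $2p+2$. As $2p+2<p^3$, no eigenvalue equals $1$. So the coinvariants vanish.
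\end{proof}

\subsection{The projective character degrees of $G$ and $H$}

\begin{lemma}\label{lem:marker}
Let $F$ be an algebraically closed field of characteristic different from $p$ and let $\beta\in Z^2(K,F^*)$. For $j\in\{1,2,3\}$ choose $q\in\pi_{i(j)}$ different from the characteristic of $F$, and put $d_j=|K:S_j|\,n_q^{h_j}$.
\begin{enumerate}
\item $d_j\in\cd(G,\beta)$ if and only if $\beta$ is trivial on $S_j$.
\item For $j=1,3$ one has $d_j\in\cd(H,\beta)$ if and only if $\beta$ is trivial on $S_j$. Moreover $d_2\in\cd(H,\beta)$ if and only if $\beta$ is trivial on $\sigma(S_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ has characteristic $\ell\in\pi_1\cup\pi_2$, the normal Sylow $\ell$-subgroup of $L$ acts trivially on all simple modules of the twisted group algebras. We factor it out, which does not affect $L_{q,j}$. So we may apply Lemma~\ref{lem:clifford}.

(1) Suppose that $d_j=|K:K_\theta|\cdot\dim\theta\cdot e$ as in that lemma. The first and last factors are powers of $p$ and the middle one is prime to $p$. Hence $\dim\theta=n_q^{h_j}$ and $|K:K_\theta|\,e=|K:S_j|$.

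The module $\theta$ is a tensor product of simple modules of the coordinates. Its nonlinear factors belong to coordinates of $q$-power order, and they have dimension $n_q^2$ or $n_q^3$. So there is exactly one nonlinear factor, and it belongs to a coordinate of $L_{q,j}$. After conjugating $\theta$ we may assume that this is the first coordinate. Then $K_\theta\le S_j\times\langle s_{i(j)}\rangle$, and (L2) gives $K_\theta\le S_j$. It follows that $K_\theta=S_j$ and $e=1$. So $\beta$ is trivial on $S_j$.

Conversely, let $\theta$ be nonlinear on the first coordinate of $L_{q,j}$ and trivial on all other coordinates of $L$. Then $K_\theta=S_j$. If $\beta$ is trivial on $S_j$, we may take $e=1$ and obtain $d_j\in\cd(G,\beta)$.

(2) The action on $L_1$ is the same in $H$ as in $G$. For the action on $L_2$ every stabilizer is replaced by its image under $\sigma$. The proof of (1) now applies unchanged.
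\end{proof}

\subsection{Proof of Theorem 1}
Part (1) is contained in Proposition~\ref{prop:iso}.

For (2), let $R$ have no unit of order $p$. By Lemma~\ref{lem:H2} we may identify both $H^2(G,R^*)$ and $H^2(H,R^*)$ with $H^2(K,R^*)$. Let $\psi$ be the resulting isomorphism. The group $H_2(K,\Z)$ is a finite $p$-group, so by \eqref{eq:UCT} every class is inflated from some $\gamma\in Z^2(K/K',R^*)$. For $X\in\{G,H\}$ the ring $R^\gamma X$ is obtained from the graded ring $RX$ by multiplying the product of homogeneous elements of degrees $g$ and $h$ by $\gamma(g,h)$. The graded isomorphism of Proposition~\ref{prop:iso} therefore induces an isomorphism of $R$-algebras $R^\gamma G\cong R^\gamma H$. Hence $G\sim_RH$.

For (3), let $R$ be an integral domain containing a primitive $p$-th root of unity $\omega$, and let $F$ be an algebraic closure of its field of fractions. The characteristic of $F$ is not $p$. Inflate the cocycle $\alpha$ of Proposition~\ref{prop:key}(1) to $G$. By Lemma~\ref{lem:marker}(1), the set $\cd(G,\alpha)$ contains $d_1$ and $d_2$ but not $d_3$.

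Suppose that $R^\alpha G\cong R^\beta H$. By Lemma~\ref{lem:H2} we may assume that $\beta$ is inflated from $K$, and by Lemma~\ref{lem:cd} we have $\cd(H,\beta)=\cd(G,\alpha)$. Lemma~\ref{lem:marker}(2) now shows that, over $F$, the cocycle $\beta$ is trivial on $S_1$ and on $\sigma(S_2)$ but not on $S_3$. This contradicts Proposition~\ref{prop:key}(2). \qed

\subsection{Proof of Theorem 2}
Part (1) is the case $p=2$ of Theorem 1. For (2), apply Theorem 1 to a prime $p$ for which no $R_j$ contains a primitive $p$-th root of unity.

For (3), carry out the construction for $n$ different primes, choosing the auxiliary primes so that the resulting pairs $(G_j,H_j)$ have pairwise coprime orders. The $2^n$ groups $X_1\times\dots\times X_n$ with $X_j\in\{G_j,H_j\}$ have isomorphic integral group rings. By coprimality every complex twisted group algebra of such a product is a tensor product of algebras $\C^{\beta_j}X_j$. The set $\cd(X_j,\beta_j)$ can be recovered from it by keeping, in each degree, only the primes dividing $|X_j|$. Given two different products, there is an index $j$ such that one has the factor $G_j$ and the other has the factor $H_j$. The class inflated from the cocycle $\alpha$ on $G_j$ then has no counterpart on the second product, by the proof of Theorem 1(3). \qed

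\begin{remark}
Two questions remain open. We do not know whether the particular groups of \cite{Hertweck} can be separated by their twisted group rings. Also, Theorem 1 shows that an integral domain $R$ for which $\sim_R$ refines $\sim_\C$ must contain a primitive $p$-th root of unity for every prime $p$. It does not decide whether there is an integral domain $R$ for which $\sim_R$ refines $\sim_{R'}$ for all commutative rings $R'$.
\end{remark}

\end{document}
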